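\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\dsub}{d_{\mathrm{sub}}}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm I}
\newcommand{\eps}{\varepsilon}
\newcommand{\wconv}{\Longrightarrow}

\begin{document}

\title{\bf A short proof of the graphon limit theorems\\ from population genetics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Athreya, den Hollander and R\"ollin showed that dense graphs driven by a Moran model and a fitness landscape converge to a graphon-valued process driven by the Wright-Fisher diffusion. We give a short proof under the same hypotheses. The Cauchy-Schwarz inequality and the classical Glivenko-Cantelli theorem show that the graph is close to its matrix of connection probabilities for all type configurations and all landscapes at once. The limit theorem, and its Fleming-Viot companion, then follow by continuous mapping. No tightness argument, finite-dimensional distributions or concentration inequalities are needed.
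\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the main theorem of \citet{AHR}, to which we refer as AHR.\footnote{Theorem numbers, and all comments on the proofs in AHR, refer to the arXiv version of August 2019. We have not compared it with the journal version.} We first prove an estimate for block models in which time does not appear (Proposition~\ref{p:unif}). Combined with a continuity statement (Lemma~\ref{l:cont}), it yields the Wright-Fisher limit (Theorem~\ref{t:WF}). The continuity statement alone yields the Fleming-Viot limit (Theorem~\ref{t:FV}).

\subsection{Background}

Graphons were introduced by \citet{LS} as limits of dense graphs. The graphon-valued processes that \citet{Crane} obtained from exchangeable Markov arrays have locally bounded variation. AHR obtained diffusive limits by giving the vertices genetic types and letting these types evolve by resampling.

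Their proof starts from a general criterion for weak convergence of graphon-valued processes, which rests on compactness of the graphon space and on a Stone-Weierstrass theorem for subgraph densities. The finite-dimensional distributions are then identified by means of injective densities, an urn estimate, McDiarmid's inequality and the Borel-Cantelli lemma. Tightness is obtained from two intermediate processes and a union bound over the resampling events.

\citet{RZ} adapted the criterion to multigraphons. \citet[Theorem~3.10]{BHM} proved a limit theorem for general type and edge dynamics, in a finer topology, and \citet{BBHM} applied it to voter models. That theorem also begins with finite-dimensional distributions. To pass to path space it assumes that few edges switch in a short time interval. The hypotheses of AHR do not imply this, since one jump of the landscape can switch a positive fraction of all edges.

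Our argument replaces the convergence criterion and both halves of its verification by one static estimate. Its ingredients are familiar. Controlling edge counts by codegrees via Cauchy-Schwarz comes from the theory of quasirandom graphs \citep{Thomason,CGW}. Exchanging one edge at a time is the proof of the counting lemma of \citet{LS}. Estimates that hold for all vertex labellings are common in the statistics of block models (e.g.\ \citealp{BC}), and estimates that hold for all edge probabilities are common for the random graph process (e.g.\ \citealp{JMS}). The comparison of the graph with its connection probabilities occurs in AHR and in \citet{BHM}. Lemma~\ref{l:cont} is, in substance, the first step in AHR's proof of the Fleming-Viot limit. What we add is the observation that the comparison can be made once, for every state the dynamics could visit.

\subsection{A short primer on the method}

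The idea is visible with two types.

\begin{example}
Give each pair $\{i,j\}$ of individuals an independent uniform mark $U_{ij}$, fixed for all time, and let $R(p)$ be the Erd\H{o}s-R\'enyi graph formed by the pairs with $U_{ij}<p$. At any moment, the graph of AHR is described by the set $V$ of individuals of type $0$ and by three numbers $\alpha,\beta,\delta$. It agrees with $R(\alpha)$ inside $V$, with $R(\beta)$ inside $V^c$, and with $R(\delta)$ between the two sets. The dynamics moves $V,\alpha,\beta,\delta$, but it never changes the family $(R(p))_{p\in[0,1]}$. It is therefore enough to show that every graph in this family has evenly spread edges. \hfill$\square$
\end{example}

\subsection{Outline}

Section~\ref{s:prelim} fixes notation and lists the textbook facts that we use. Section~\ref{s:main} states the results. Section~\ref{s:rem} discusses the convergence criterion of AHR and the scope of the method. The proofs are in Section~\ref{s:proofs}, and do not depend on Section~\ref{s:rem}.

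\section{Preliminaries}\label{s:prelim}

\subsection{Graphons}

A \emph{graphon} is a symmetric measurable function $h\colon[0,1]^2\to[0,1]$. For a simple graph $F$ with vertex set $[k]=\{1,\dots,k\}$ and $e(F)$ edges, put
\[
t_F(h)=\int_{[0,1]^k}\prod_{\{a,b\}\in E(F)}h(x_a,x_b)\,dx_1\cdots dx_k .
\]
Fix an enumeration $F_1,F_2,\dots$ of the finite simple graphs up to isomorphism, and let
\[
\dsub(h,h')=\sum_{i\ge1}2^{-i}\,|t_{F_i}(h)-t_{F_i}(h')| .
\]
Identifying graphons at distance zero gives the metric space $(\tW,\dsub)$. It is separable, because the densities embed it in $[0,1]^{\N}$. We identify a graph with its adjacency matrix, and a symmetric matrix $M\in[0,1]^{n\times n}$ with the step graphon $(x,y)\mapsto M_{\lceil nx\rceil,\lceil ny\rceil}$. Thus
\begin{equation}\label{e:tM}
t_F(M)=\frac1{n^k}\sum_{v\in[n]^k}\ \prod_{\{a,b\}\in E(F)}M_{v_av_b}.
\end{equation}

\subsection{Population dynamics}

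Let $\cP$ be the space of probability measures on $[0,1]$ with the weak topology. The \emph{Moran model} has $n$ individuals with types in $\{\ell/(m+1)\colon 0\le\ell\le m\}$. At the rings of its own rate-one Poisson clock, each individual copies the type of a uniformly chosen member of the population. Write $\tau^{m,n}_i(s)$ for the type of individual $i$ at time $ns$, and $Y^{m,n}(s)$ for the vector of type frequencies at that time. The empirical type distribution is
\begin{equation}\label{e:Z}
Z^{m,n}(s)=\frac1n\sum_{i=1}^n\delta_{\tau^{m,n}_i(s)}
=\sum_{\ell=0}^mY^{m,n}_\ell(s)\,\delta_{\ell/(m+1)} .
\end{equation}
We denote by $Y^m$ the Wright-Fisher diffusion with $m+1$ types, by $Z^m=\sum_{\ell}Y^m_\ell\,\delta_{\ell/(m+1)}$ the corresponding $\cP$-valued process, and by $Z$ the Fleming-Viot diffusion. See \citet{Dawson} for these processes. As in AHR, convergence of the population processes will be part of the hypotheses.

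\subsection{Standard facts}

For a separable metric space $(E,d)$, let $D(E)$ be the space of c\`adl\`ag paths $[0,\infty)\to E$ with the Skorohod topology. The symbol $\wconv$ denotes weak convergence. The quantile function of $\mu\in\cP$ is $Q_\mu(x)=\inf\{z\colon\mu([0,z])>x\}$ for $0\le x<1$, with $Q_\mu(1)=Q_\mu(1-)$.

\begin{itemize}
\item[\bf(F1)] \emph{Continuous mapping.} If $X_n\wconv X$ in $D(E)$ and $\Psi\colon E\to E'$ is continuous, then $\Psi\circ X_n\wconv\Psi\circ X$ in $D(E')$.
\item[\bf(F2)] \emph{Slutsky.} If $X_n,X_n'$ are random elements of $D(E)$ such that $X_n\wconv X$ and $\sup_{s\ge0}d(X_n(s),X'_n(s))\to0$ in probability, then $X_n'\wconv X$.
\item[\bf(F3)] \emph{Glivenko-Cantelli.} If $T_1,T_2,\dots$ are i.i.d.\ real random variables, then almost surely $\sup_p|n^{-1}\sum_{i\le n}\I[T_i<p]-\mathbb P(T_1<p)|\to0$.
\item[\bf(F4)] \emph{Quantiles.} The image of Lebesgue measure under $Q_\mu$ is $\mu$. If $\mu_n\to\mu$ in $\cP$, then $Q_{\mu_n}\to Q_\mu$ almost everywhere.
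\end{itemize}
For (F1) and (F2), see \citet[Chapter~3, Problem~13 and Corollaries~1.9 and~3.3]{EK}. For (F3) and (F4), see \citet[Theorem~20.6 and the proof of Theorem~25.6]{Bill}.

\section{Main results}\label{s:main}

For each $n$, let the \emph{marks} $U_{ij}=U^n_{ij}$, $1\le i<j\le n$, be independent and uniform on $[0,1]$. Set $U_{ji}=U_{ij}$ and $U_{ii}=1$. For a symmetric matrix $P\in[0,1]^{n\times n}$, let $G_n(P)$ be the simple graph with adjacency matrix $(\I[U_{ij}<P_{ij}])_{i,j\in[n]}$.

\subsection{Uniform approximation of block models}

Call $P$ a \emph{$q$-block matrix} if $[n]$ can be partitioned into sets $V_1,\dots,V_q$, possibly empty, such that $P$ is constant on each $V_\alpha\times V_\beta$. The partition may depend on $P$.

\begin{proposition}\label{p:unif}
Fix $q\in\N$. There are random variables $\eps_{q,n}$, depending only on the marks and tending to $0$ in probability as $n\to\infty$, such that, for every realisation of the marks,
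\[
\dsub(G_n(P),P)\le\eps_{q,n}\qquad\text{for all $q$-block matrices $P\in[0,1]^{n\times n}$.}
\]
\end{proposition}

\subsection{Graphon dynamics}

Let $\cL=C([0,1],[0,1])$, with the uniform topology, be the space of \emph{fitness landscapes}. The assumptions are those of AHR.
\begin{itemize}
\item[\bf(R1)] The connection function $r\colon[0,1]^2\to[0,1]$ is a continuous graphon.
\item[\bf(H1)] The landscape processes $H^{m,n}$, $H^m$ and $H$ are random elements of $D(\cL)$.
\end{itemize}
For $(\mu,f)\in\cP\times\cL$, let $\Phi(\mu,f)\in\tW$ be the class of the graphon
\begin{equation}\label{e:Phi}
(x,y)\mapsto r\bigl(f(Q_\mu(x)),f(Q_\mu(y))\bigr).
\end{equation}

\begin{lemma}\label{l:cont}
Under {\bf(R1)}, the map $\Phi\colon\cP\times\cL\to\tW$ is continuous.
\end{lemma}

\paragraph{Wright-Fisher dynamics.}
The graph at time $s$ is $G^{m,n}(s)=G_n(P^{m,n}(s))$, where
\[
P^{m,n}_{ij}(s)=r\bigl(H^{m,n}(s;\tau^{m,n}_i(s)),\,H^{m,n}(s;\tau^{m,n}_j(s))\bigr),\qquad i,j\in[n].
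\]
Following AHR, we regard $G^{m,n}$ as a random element of $D(\tW)$; see Remark~(b) in Section~\ref{s:remarks}.

\begin{theorem}[AHR, Theorem~3.3]\label{t:WF}
Let {\bf(R1)} and {\bf(H1)} hold, and fix $m$. If $(Y^{m,n},H^{m,n})\wconv(Y^m,H^m)$ as $n\to\infty$, then
\[
G^{m,n}\wconv\tilde h^m\quad\text{in $D(\tW)$},\qquad\text{where }\tilde h^m(s)=\Phi(Z^m(s),H^m(s)).
\]
\end{theorem}

\paragraph{Fleming-Viot dynamics.}
In the second limit the number of types grows.

\begin{theorem}[AHR, Theorem~3.4]\label{t:FV}
Let {\bf(R1)} and {\bf(H1)} hold. If $(Z^m,H^m)\wconv(Z,H)$ as $m\to\infty$, then
\[
\tilde h^m\wconv\tilde h\quad\text{in $D(\tW)$},\qquad\text{where }\tilde h(s)=\Phi(Z(s),H(s)).
\]
\end{theorem}

The functions $Q_{Z^m(s)}$ and $Q_{Z(s)}$ are called $\bar F^m(s;\cdot)$ and $\bar F(s;\cdot)$ in AHR, so \eqref{e:Phi} gives exactly their representatives of the limits. Pairs of processes are understood to converge in the Skorohod space of paths in the product space. Since $Y^m$ and $Z$ have continuous paths, this is equivalent to convergence in the product of the two Skorohod spaces: the time changes used for the landscapes also serve for the first coordinate.

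\section{Examples and Remarks}\label{s:rem}

\subsection{An example on the convergence criterion}

For random elements $\tilde h^n,\tilde h$ of $D(\tW)$, Theorem~3.1 of AHR asserts the equivalence of the following statements.
\begin{itemize}
\item[(i)] $\tilde h^n\wconv\tilde h$.
\item[(ii)] Every finite vector of density processes $t_F(\tilde h^n)$ converges weakly to the corresponding vector for $\tilde h$. (We read this in $D(\R^d)$.)
\item[(iii)] Each sequence $(t_F(\tilde h^n))_{n\in\N}$ is tight, and expectations of finite products of densities, taken at almost sure continuity times of $\tilde h$, converge to those for $\tilde h$.
\end{itemize}
AHR derive their limit theorems from the implication (iii)$\Rightarrow$(i). Apart from brevity, there is a second reason to avoid this implication: it can fail when the limit has jumps.

\begin{example}
Let $g(x,y)$ be $1$ if $x$ and $y$ lie in the same half of $[0,1]$, and $0$ otherwise. If $F$ has $k$ vertices and $c$ components, then $t_F(g)=2^{c-k}$. Counting proper two-colourings gives the well-known fact that $t_F(1-g)=t_F(g)$ for bipartite $F$, while $t_F(1-g)=0$ for all other $F$. Consider the deterministic paths
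\[
h^n(s)=\begin{cases}g,&s<1,\\ 1-g,&1\le s<1+1/n,\\ 0,&s\ge1+1/n,\end{cases}
\qquad\quad
h(s)=\begin{cases}g,&s<1,\\ 0,&s\ge1.\end{cases}
\]
For each $F$, the path $t_F(h^n)$ is either $t_F(h)$ itself or $t_F(h)$ with its jump delayed by $1/n$, so it converges in $D(\R)$. Moreover, $h^n(s)=h(s)$ for $s\ne1$ and large $n$. Hence (iii) holds. However, the continuous function $t_{K_2}-2t_{K_3}$ sends $h$ to the zero path, and sends $h^n$ to $\frac12\I_{[1,1+1/n)}$, which does not converge to zero in $D(\R)$. By (F1), statement (i) fails. \hfill$\square$
\end{example}

\subsection{Remarks}\label{s:remarks}

\begin{itemize}
\item[(a)] \emph{Repairing the criterion.} The three statements become equivalent if (iii) also requires tightness of each sum $t_F(\tilde h^n)+t_{F'}(\tilde h^n)$.

Indeed, (i) implies (ii) by (F1). For the converse, embed $\tW$ isometrically in $[0,1]^\N$ with the metric $\sum_i2^{-i}|x_i-y_i|$. Setting all coordinates after the $d$-th to zero moves any path by at most $2^{-d}$. So (ii) gives convergence of expectations of bounded Lipschitz functions on path space, which is (i).

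Next, (ii) implies the amended (iii) by Prohorov's theorem and continuous mapping. Conversely, a sequence in $D(\R^d)$ is tight if its coordinates and their pairwise sums are tight \citep[Chapter~3, Problem~22]{EK}. A product of densities at one time is the density of a disjoint union, so (iii) gives convergence of all mixed moments at a dense set of times. Densities are bounded, so these moments identify the limit, and (ii) follows.

\item[(b)] \emph{Moving landscapes.} The union bound in AHR runs over the resampling times, so as written it treats landscapes that are constant between these times. Our proof covers every landscape allowed by {\bf(H1)}.

In that generality, the c\`adl\`ag property of $G^{m,n}$, which the statement in AHR presupposes, is not automatic. For instance, $s\mapsto\I[U_{ij}<s]$ is not right-continuous. The bound \eqref{e:close} below does not use this property. It shows in all cases that $G^{m,n}$ is uniformly close on $[0,\infty)$ to a c\`adl\`ag process that converges to $\tilde h^m$. The bound also passes to the right limits $G^{m,n}(s+)$ when these exist.

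\item[(c)] \emph{Arbitrarily many types.} Let $P_{ij}=r(u_i,u_j)$ with any $u\in[0,1]^n$, and let $\omega$ be the modulus of continuity of $r$ in the maximum norm. Cut $[0,1]$ into $q$ equal intervals, and group the vertices by the interval containing $u_i$. On each block, the entries of $P$ lie in some $[p,p']\subset[0,1]$ with $p'-p\le\omega(1/q)$. On that block, in the notation of Section~\ref{s:unif},
\[
\xi_{ij}(p)-\omega(1/q)\le A_{ij}-P_{ij}\le\xi_{ij}(p')+\omega(1/q).
\]
Hence \eqref{e:block} holds with the bound $\inf_q\{q^2\Delta_n+\omega(1/q)\}$, which tends to $0$ in probability, and the rest of the proof is unchanged. So for any type dynamics in $[0,1]$ whose empirical measures and landscapes converge jointly in $D(\cP\times\cL)$, the graphs converge to the image of the limit under $\Phi$. In particular, $m$ may grow with $n$ at any rate for which this joint convergence holds. The types and landscapes may even depend on the marks.
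\end{itemize}

\section{Proof of main results}\label{s:proofs}

\subsection{Proof of Proposition~\ref{p:unif}}\label{s:unif}

\begin{proof}
For $p\in[0,1]$ put $\xi_{ij}(p)=\I[U_{ij}<p]-p$, and define
\[
C_{jl}=\sup_{p\in[0,1]}\Bigl|\frac1n\sum_{i=1}^n\xi_{ij}(p)\,\xi_{il}(p)\Bigr|\le1,
\qquad
\Delta_n=\Bigl(\frac1{n^2}\sum_{j,l=1}^nC_{jl}\Bigr)^{1/2}.
\]
These are random variables, since by left-continuity $p$ may be restricted to the rationals.

\smallskip\noindent
{\bf Step 1: $\Delta_n\to0$ in probability.} We have the identity
\[
\xi_{ij}(p)\,\xi_{il}(p)=\bigl(\I[\max(U_{ij},U_{il})<p]-p^2\bigr)-p\,\xi_{ij}(p)-p\,\xi_{il}(p).
\]
For $j\ne l$, the pairs $(U_{ij},U_{il})$ with $i\notin\{j,l\}$ are i.i.d.\ uniform on $[0,1]^2$. By (F3), the average over these $i$ of each of the three terms tends to $0$ in probability, uniformly in $p$. The two omitted indices contribute at most $2/n$ to $C_{jl}$. Hence $\EE C_{12}\to0$, and by symmetry $\EE\Delta_n^2\le1/n+\EE C_{12}\to0$.

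\smallskip\noindent
{\bf Step 2: Edge counts.} For all $\varphi,\psi\in[0,1]^n$ and $p\in[0,1]$, apply Cauchy-Schwarz in $i$ and expand the square to get
\begin{equation}\label{e:CS}
\Bigl(\frac1{n^2}\sum_{i,j}\varphi_i\psi_j\,\xi_{ij}(p)\Bigr)^2
\le\frac1n\sum_i\Bigl(\frac1n\sum_j\psi_j\,\xi_{ij}(p)\Bigr)^2\le\Delta_n^2 .
\end{equation}
Let $P$ be a $q$-block matrix and let $A$ be the adjacency matrix of $G_n(P)$. On a block $V_\alpha\times V_\beta$ where $P$ takes the value $p$, we have $A_{ij}-P_{ij}=\xi_{ij}(p)$. Applying \eqref{e:CS} to $\varphi\I_{V_\alpha}$ and $\psi\I_{V_\beta}$, and summing over the blocks, we obtain
\begin{equation}\label{e:block}
\Bigl|\frac1{n^2}\sum_{i,j}\varphi_i\psi_j\,(A_{ij}-P_{ij})\Bigr|\le q^2\Delta_n
\qquad\text{for all }\varphi,\psi\in[0,1]^n .
\end{equation}

\smallskip\noindent
{\bf Step 3: Subgraph densities.} In \eqref{e:tM}, pass from $t_F(A)$ to $t_F(P)$ by replacing $A$ with $P$ on one edge of $F$ at a time. The difference at the edge $\{a,b\}$ is the average over $v$ of $A_{v_av_b}-P_{v_av_b}$ times the factors of the other edges. Fix all $v_c$ with $c\ne a,b$. Since $F$ is simple, none of the other edges joins $a$ to $b$, so the product of their factors has the form $\varphi_{v_a}\psi_{v_b}$ with $\varphi,\psi\in[0,1]^n$. By \eqref{e:block}, each replacement therefore changes the density by at most $q^2\Delta_n$. Thus $|t_F(A)-t_F(P)|\le e(F)\,q^2\Delta_n$, and
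\[
\dsub(G_n(P),P)\le\eps_{q,n}:=\sum_{i\ge1}2^{-i}\min\{1,\,e(F_i)\,q^2\Delta_n\}.
\]
Step~1 and dominated convergence give $\EE\eps_{q,n}\to0$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:cont}}

\begin{proof}
Let $(\mu_n,f_n)\to(\mu,f)$. By (F4), and because $f_n$ tends uniformly to the continuous function $f$, we have $f_n\circ Q_{\mu_n}\to f\circ Q_\mu$ almost everywhere. Since $r$ is continuous, the graphons \eqref{e:Phi} converge almost everywhere. By dominated convergence, all their densities converge, and so they converge in $\dsub$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:WF} and~\ref{t:FV}}

\begin{proof}[Proof of Theorem~\ref{t:WF}]
Put $\tilde g^{m,n}(s)=\Phi(Z^{m,n}(s),H^{m,n}(s))$. The measure in \eqref{e:Z} is a continuous function of the frequency vector, so Lemma~\ref{l:cont} and (F1) give $\tilde g^{m,n}\wconv\tilde h^m$.

The quantile function of $Z^{m,n}(s)$ lists the $n$ types in nondecreasing order, on intervals of length $1/n$. Hence the graphon \eqref{e:Phi} representing $\tilde g^{m,n}(s)$ is, almost everywhere, the step graphon of $P^{m,n}(s)$ with the vertices sorted by type. Sorting does not change the densities \eqref{e:tM}. As $P^{m,n}(s)$ is an $(m+1)$-block matrix for every $s$, Proposition~\ref{p:unif} yields
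\begin{equation}\label{e:close}
\sup_{s\ge0}\dsub\bigl(G^{m,n}(s),\tilde g^{m,n}(s)\bigr)\le\eps_{m+1,n}\to0\quad\text{in probability}.
\end{equation}
Now (F2) gives $G^{m,n}\wconv\tilde h^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:FV}]
Apply (F1) to $(Z^m,H^m)\wconv(Z,H)$ and the continuous map $\Phi$.
\end{proof}

\end{document}
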